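\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mF}{{\cal F}}
\newcommand{\mX}{{\cal X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eop}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A Short Proof of Asymptotic Normality for Population and Single-Chain
Stochastic Approximation MCMC Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Song, Wu and Liang:
conditionally on convergence to a stable root, a stochastic approximation MCMC estimator is
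asymptotically normal. Their efficiency ratio for the population and single-chain algorithms
follows. The proof is a one-step recursion for a characteristic function, with errors that
telescope. It uses no central limit theorem and no law of large numbers, and it needs fewer
assumptions than the original.
\end{abstract}

{\centering \section{Introduction}}

The method of Robbins and Monro (1951) finds a root of a function that is known only as an average,
\[
 h(\theta)=\int_{\mX} H(\theta,x)\,\pi_\theta(dx), \qquad \theta\in\Theta\subset\mR^d .
\]
When $\pi_\theta$ cannot be sampled directly, one uses a Markov kernel $P_\theta$ that leaves it
invariant. Given gain factors $\gamma_t>0$, iteration $t$ then has two steps.

\vspace{2mm}
\noindent{\it Stochastic Approximation MCMC (SAMCMC) Algorithm}
\begin{itemize}
\item[(a)] Given the past, generate $X_t$ from $P_{\theta_{t-1}}(X_{t-1},\cdot)$.
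\item[(b)] Put $\theta_t=\theta_{t-1}+\gamma_t H(\theta_{t-1},X_t)$.
\end{itemize}

Song, Wu and Liang (2014), referred to below as SWL, proved that
$(\theta_t-\theta_*)/\sqrt{\gamma_t}$ is asymptotically normal conditionally on
$\{\theta_t\to\theta_*\}$. They deduced that, at equal cost and for gains of order $t^{-\beta}$,
running $\kappa$ chains multiplies the asymptotic variance by $\kappa^{\beta-1}$. Two difficulties
remain after the noise has been reduced to martingale differences. The conditional covariances
depend on $X_t$ and do not converge, and conditioning on $\{\theta_t\to\theta_*\}$ destroys the
martingale property.

SWL meet the first difficulty with a strong law for the adaptive chain, proved from a second
Poisson equation, Burkholder's inequality and the Borel--Cantelli lemma. They then quote the
conditional central limit theorem (CLT) of Pelletier (1998), combined with a martingale limit
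theorem. The closest other work is Fort (2015), whose setting is more general. She splits the error
into a linear part and a remainder, shows that the remainder is negligible, and applies the CLT for
martingale arrays, again with a second Poisson equation for the covariances. Zhang (2016) also
reduces to martingale arrays, for gains $1/t$ and almost surely convergent iterates. Benveniste
{\it et al.} (1990) and Borkar {\it et al.} (2021) work through diffusion limits. Kong and Srikant
(2026) derive error bounds from quantitative martingale CLTs, for a kernel that does not depend on
$\theta$.

Our contribution is to avoid both difficulties by following the characteristic function of the
normalized iterate itself. First, the conditional covariance then appears only inside an
expectation, multiplied by a slowly moving factor. The mixing of one fixed kernel suffices to
replace it by its mean, so no strong law is needed. Second, in place of conditioning, we discard
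each path when it first leaves a deterministic shrinking neighborhood of $\theta_*$. This keeps
the martingale property. The error in one step is then bounded by the decrease in the surviving
probability and the decrease in the length of the Fourier variable, and both decreases telescope.
No auxiliary linear process or martingale array is introduced.

Several ingredients are borrowed. The use of a recursion for characteristic functions is due to
Fabian (1968), who treated martingale noise with convergent conditional covariances; see also
Renlund (2011). The Poisson decomposition of the noise goes back to M\'etivier and Priouret (1987),
and the corrected iterate that goes with it is also used by SWL. The resolvent argument in
Appendix A (cf.\ Schweitzer, 1968) and localization by Egorov's theorem are standard devices.
Freezing the kernel for a fixed number of steps is familiar from adaptive MCMC (Roberts and
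Rosenthal, 2007). What we add is the way these are combined, in Steps 3--5 of Appendix B.1.

Section 2 gives the conditions and the theorems, Section 3 works out an example, and Section 4
concludes. The proofs are in the Appendix.

{\centering \section{Convergence Rates of Population and Single-Chain Algorithms}}

\subsection{Population SAMCMC Algorithm}

The population algorithm of size $\kappa$ is the algorithm (a)--(b) run on $\mX^\kappa$ with
\begin{equation}\label{pop}
 \bP_\theta(\bx,\cdot)=\bigotimes_{j=1}^\kappa P_\theta(x^{(j)},\cdot),\qquad
 \bH(\theta,\bx)=\frac1\kappa\sum_{j=1}^\kappa H(\theta,x^{(j)}),
\end{equation}
where $\bx=(x^{(1)},\ldots,x^{(\kappa)})$. One of its iterations costs as much as $\kappa$
single-chain iterations. The measurable space $\mX$ is arbitrary in what follows, so
Theorem~\ref{clt} covers both algorithms. It also covers interacting populations whose kernel
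satisfies the conditions below.

\subsection{Main Theoretical Results}

As in SWL, the iterates are assumed to stay in a compact set $\Theta$. We write $|\cdot|$ for the
Euclidean norm and its operator norm, $\|f\|=\sup_x|f(x)|$, $E[U;B]=E[U1_B]$ and
$\mF_t=\sigma(\theta_0,X_0,\ldots,X_t)$. A matrix is {\it stable} if its eigenvalues have negative
real parts. Fix a root $\theta_*\in\Theta$ of $h$, and put $\Lambda=\{\theta_t\to\theta_*\}$.

\paragraph{Condition on $h(\theta)$.}
\begin{itemize}
\item[$(C_1)$] For some matrix $F$, $h(\theta)=F(\theta-\theta_*)+o(|\theta-\theta_*|)$ as
$\theta\to\theta_*$ in $\Theta$.
\end{itemize}
Condition $(A_2)$ of SWL asks for this with a quadratic remainder and a stable $F$.

\paragraph{Conditions on the transition kernel and on $H$.}
\begin{itemize}
\item[$(C_2)$] There are constants $c,\delta>0$, an integer $l\ge1$ and a probability measure $\nu$
such that, for all $\theta,\theta'\in\Theta$,
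 \begin{itemize}
 \item[(i)] $P_\theta^l(x,\cdot)\ge\delta\nu$ for every $x\in\mX$;
 \item[(ii)] $\|H(\theta,\cdot)\|\le c$ and
   $\|H(\theta,\cdot)-H(\theta',\cdot)\|\le c|\theta-\theta'|$;
 \item[(iii)] $\|P_\theta f-P_{\theta'}f\|\le c|\theta-\theta'|\,\|f\|$ for every bounded
   measurable $f$.
 \end{itemize}
\end{itemize}
These are the three parts of condition $(A_3)$ of SWL.

\paragraph{Condition on the gain factors.}
\begin{itemize}
\item[$(C_3)$] $\gamma_t\to0$, $\gamma_t^{-1}-\gamma_{t-1}^{-1}\to2\zeta$ for some
$\zeta\in[0,\infty)$, and $A=F+\zeta I$ is stable.
\end{itemize}
Under $(C_3)$ we have $\gamma_t^{-1}=O(t)$ and
$\gamma_{t-1}/\gamma_t=1+(2\zeta+o(1))\gamma_{t-1}$. Hence
\begin{equation}\label{gain}
 \sum_t\gamma_t=\infty,\qquad \sqrt{\gamma_{t-1}/\gamma_t}=1+\zeta\gamma_t+o(\gamma_t).
\end{equation}

Condition $(A_4)$ of SWL allows two kinds of gains, and both satisfy $(C_3)$. The first is
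$\gamma_t=t_0/t$, where every eigenvalue of $F$ has real part below $-1/(2t_0)$. Here
$\zeta=1/(2t_0)$. The second is $\gamma_t=1/g(t)$, where $g$ is non-decreasing and differentiable,
$g$ varies regularly with exponent $\beta\in(1/2,1)$, and $g'$ varies regularly. By the uniform
convergence theorem for regular variation (Bingham {\it et al.}, 1987, Theorem 1.5.2),
$g'(zt)/g'(t)$ tends to a power of $z$ uniformly on $1/2\le z\le2$. So the mean value theorem gives
$0\le g(t)-g(t-1)\le C\{g(2t)-g(t)\}/t$ for large $t$. The right side tends to $0$ because
$\beta<1$. Thus $\zeta=0$ and $A=F$.

\vspace{2mm}
Call a function $f_\theta(x)$ {\it regular} if it is bounded, measurable in $x$, and Lipschitz in
$\theta$ uniformly in $x$. Sums and products of regular functions are regular. By $(C_2)$-(iii), if
$f_\theta$ is regular then so is $P_\theta f_\theta$. Lemma~\ref{poisson} collects the two standard
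facts about Markov chains that we need. It is proved in Appendix A.

\begin{lemma}\label{poisson}
Assume $(C_2)$.
\begin{itemize}
\item[(i)] For each $\theta$ and each bounded measurable $f$,
 $\|P_\theta^kf-\pi_\theta(f)\|\to0$ as $k\to\infty$.
\item[(ii)] The Poisson equation $u_\theta-P_\theta u_\theta=H(\theta,\cdot)-h(\theta)$ has a
 regular solution.
\end{itemize}
\end{lemma}

Define
\begin{equation}\label{Gamma}
 G_\theta=P_\theta(u_\theta u_\theta^T)-(P_\theta u_\theta)(P_\theta u_\theta)^T,
 \qquad \Gamma=\pi_{\theta_*}(G_{\theta_*}).
\end{equation}
The function $G_\theta(x)$ is regular, and it is the covariance matrix of $u_\theta$ under
$P_\theta(x,\cdot)$. By part (i), two bounded solutions of the Poisson equation differ by a
constant, so they give the same $G_\theta$.

Theorem~\ref{clt} contains Theorem 2.2 of SWL. It is proved in Appendix B.1.

\begin{theorem}\label{clt}
Assume $(C_1)$--$(C_3)$ and $\mP(\Lambda)>0$. Under $\mP(\,\cdot\mid\Lambda)$,
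\begin{equation}\label{Sigma}
 \frac{\theta_t-\theta_*}{\sqrt{\gamma_t}}\Longrightarrow N(0,\Sigma),\qquad
 \Sigma=\int_0^\infty e^{sA}\,\Gamma\,e^{sA^T}ds .
\end{equation}
\end{theorem}

\noindent{\bf Remarks}
\begin{itemize}
\item[1.] The Lyapunov condition $(A_1)$ and the summability condition in $(A_4)$ of SWL are not
needed. In particular, the gains $t_0/t^\beta$ with $0<\beta\le1/2$ are covered whenever
$\mP(\Lambda)>0$. Their separate theorem on almost sure convergence is neither used nor reproved.

\item[2.] SWL introduce $\Gamma$ as a Ces\`aro limit of conditional covariances and evaluate it as
the integral (\ref{Gamma}), so the two matrices are the same. They describe it as positive
definite, but it may be singular, and our proof allows this. If $\Gamma$ is positive definite, so
is $\Sigma$.

\item[3.] Integrating the derivative of $e^{sA}\Gamma e^{sA^T}$ gives Lyapunov's equation
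\begin{equation}\label{lyap}
 A\Sigma+\Sigma A^T=-\Gamma .
\end{equation}
SWL give the same equation in a remark, but their integral for $\Sigma$ is printed with $A$ and
$A^T$ interchanged. For column vectors the correct order is that of (\ref{Sigma}); see Section 3.
\end{itemize}

Theorem~\ref{eff} is the efficiency comparison, Theorem 2.3 of SWL. It is proved in Appendix B.2.

\begin{theorem}\label{eff}
Let the single-chain algorithm $\{\theta_t^s\}$ satisfy $(C_1)$--$(C_3)$, with $\Sigma$ as in
(\ref{Sigma}). Let $\{\theta_t^p\}$ be the population algorithm (\ref{pop}) with the same gains.
Suppose that each converges to $\theta_*$ with positive probability. Then, conditionally on the
respective events of convergence,
\[
 \frac{\theta_t^p-\theta_*}{\sqrt{\gamma_t}}\Longrightarrow N(0,\Sigma/\kappa),\qquad
 \frac{\theta_{\kappa t}^s-\theta_*}{\sqrt{\kappa\gamma_{\kappa t}}}
 \Longrightarrow N(0,\Sigma/\kappa).
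\]
If the gains vary regularly with exponent $-\beta$, the ratio of rates
$\gamma_t/(\kappa\gamma_{\kappa t})$ tends to $\kappa^{\beta-1}$. It equals $\kappa^{\beta-1}$ for
every $t$ when $\gamma_t=t_0/t^\beta$.
\end{theorem}

{\centering \section{An Illustrative Example}}

Let $X_t\in\{-1,1\}$ change sign with probability $q\in(0,1)$ at each step. Take
$\gamma_t=t^{-\beta}$ with $1/2<\beta<1$, and
\[
 H(\theta,x)=F\theta+\begin{pmatrix}x\\0\end{pmatrix},\qquad
 F=\begin{pmatrix}-1&0\\1&-1\end{pmatrix}.
\]
The square $\Theta=[-1,1]^2$ is invariant, and $(C_1)$--$(C_3)$ hold with $\theta_*=0$ and $A=F$.
Also $\mP(\Lambda)=1$. Indeed, $X_t-(1-2q)X_{t-1}$ is a bounded martingale difference, so the tails
$s_t=\sum_{k>t}\gamma_k(X_k,0)^T$ exist and tend to $0$ almost surely. Then $y_t=\theta_t+s_t$
satisfies $y_t=(I+\gamma_tF)y_{t-1}+o(\gamma_t)$, and it tends to $0$ because $F+F^T$ is negative
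definite.

Here $u_\theta(x)=(x/(2q),0)^T$ and $e^{sF}(1,0)^T=e^{-s}(1,s)^T$. Therefore
\[
 \Gamma=\frac{1-q}{q}\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 \Sigma=\frac{1-q}{4q}\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
So $\Gamma$ can be singular. The order of the factors in (\ref{Sigma}) also matters, since the
opposite order would give the second coordinate variance zero. With $\kappa=10$ and $\beta=0.6$,
the asymptotic variance of the population estimator is $10^{-0.4}\approx0.40$ times that of a
single chain of equal cost.

{\centering \section{Conclusion}}

We have derived the asymptotic normality theorem of SWL, and with it their efficiency ratio, from
one Poisson equation, one second-moment bound and one telescoping sum. The proof uses the
boundedness of $H$ and the Doeblin condition, which SWL also assume. It does not cover the
non-uniformly ergodic kernels of Fort (2015) or Borkar {\it et al.} (2021), and it gives no rate
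for the normal approximation.

\appendix

{\centering \section*{Appendix}}

\section{Proof of Lemma \ref{poisson}}

We argue coordinatewise. Let $\osc f=\sup f-\inf f$. A Markov kernel does not increase $\osc$.
By $(C_2)$-(i), $P_\theta^l(x,\cdot)-\delta\nu$ is a positive measure of mass $1-\delta$, so
$\osc(P_\theta^lf)\le(1-\delta)\osc f$. Since $\pi_\theta(f)=\pi_\theta(P_\theta^kf)$,
\[
 \|P_\theta^kf-\pi_\theta(f)\|\le\osc(P_\theta^kf)\le(1-\delta)^{\lfloor k/l\rfloor}\osc f .
\]
This proves (i).

The bounded measurable functions modulo constants form a Banach space with norm $\osc$. On this
space $I-P_\theta$ has the inverse $R_\theta=\sum_{k\ge0}P_\theta^k$, of norm at most $l/\delta$.
The identity $R_\theta-R_{\theta'}=R_\theta(P_\theta-P_{\theta'})R_{\theta'}$ and $(C_2)$-(ii),
(iii) show that $\theta\mapsto R_\theta H(\theta,\cdot)$ is bounded and Lipschitz. Let $u_\theta$
be its representative that vanishes at a fixed point of $\mX$. Functions vanishing there satisfy
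$\|f\|\le\osc f$, so $u_\theta$ is regular. Finally, $u_\theta-P_\theta u_\theta-H(\theta,\cdot)$
is constant, and integration against $\pi_\theta$ shows that the constant is $-h(\theta)$. \eop

\section{Proofs of Theorem \ref{clt} and Theorem \ref{eff}}

\subsection{Proof of Theorem \ref{clt}}

The assumptions and the conclusion are preserved by invertible affine changes of the coordinate
$\theta$. We may therefore assume that $\theta_*=0$ and that $A+A^T$ is negative definite. (Use the
coordinate $Q^{1/2}(\theta-\theta_*)$, where $Q=\int_0^\infty e^{sA^T}e^{sA}ds$ satisfies
$QA+A^TQ=-I$.) Then there is $a>0$ such that, for large $t$,
\begin{equation}\label{contract}
 |I+\gamma_tA|=|I+\gamma_tA^T|\le1-a\gamma_t .
\end{equation}

Fix $\varepsilon>0$. By Egorov's theorem, $\theta_t\to0$ uniformly on $\Lambda$ outside an event of
probability at most $\varepsilon$. So there are numbers $\rho_t\to0$ such that the events
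\[
 \Omega_t=\{|\theta_s|\le\rho_s\ \mbox{for all}\ s\le t\}\in\mF_t
\]
decrease to an event $\Omega_\infty\subset\Lambda$ with
$\mP(\Lambda\setminus\Omega_\infty)\le\varepsilon$. Put $p_t=\mP(\Omega_t)$ for $t\le\infty$.

Fix also $r>0$. Below, $t$ is large and $w\in\mR^d$ satisfies $|w|\le r$. All bounds written with
$O$, $o$ or a constant $C$ are deterministic and uniform in $w$.

\paragraph{Step 1: the recursion.}
Put
\[
 b_t=P_{\theta_t}u_{\theta_t}(X_t),\qquad \eta_t=u_{\theta_{t-1}}(X_t)-b_{t-1},\qquad
 Y_t=\theta_t/\sqrt{\gamma_t},\qquad Z_t=Y_t+\sqrt{\gamma_t}\,b_t .
\]
The sequences $b_t$ and $\eta_t$ are bounded, and
\[
 E(\eta_t\mid\mF_{t-1})=0,\qquad E(\eta_t\eta_t^T\mid\mF_{t-1})=G_{\theta_{t-1}}(X_{t-1}).
\]
Since $P_\theta u_\theta$ is regular and $\theta_t-\theta_{t-1}=O(\gamma_t)$, the Poisson equation
gives $H(\theta_{t-1},X_t)=h(\theta_{t-1})+\eta_t+b_{t-1}-b_t+O(\gamma_t)$. Hence
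\[
 Z_t=\sqrt{\gamma_{t-1}/\gamma_t}\;Y_{t-1}+\sqrt{\gamma_t}\,h(\theta_{t-1})
     +\sqrt{\gamma_t}\,b_{t-1}+\sqrt{\gamma_t}\,\eta_t+O(\gamma_t^{3/2}).
\]
On $\Omega_{t-1}$, by (\ref{gain}) and $(C_1)$, the first two terms add up to
$Y_{t-1}+\gamma_tAY_{t-1}+o(\gamma_t)|Y_{t-1}|$. The third is
$\sqrt{\gamma_{t-1}}\,b_{t-1}+O(\gamma_t^{3/2})$. As $Y_{t-1}=Z_{t-1}+O(\sqrt{\gamma_t})$, we get
\begin{equation}\label{rec}
 Z_t=(I+\gamma_tA)Z_{t-1}+\sqrt{\gamma_t}\,\eta_t+o(\gamma_t)(1+|Z_{t-1}|)
 \qquad\mbox{on }\Omega_{t-1}.
\end{equation}

\paragraph{Step 2: the second moment.}
Square (\ref{rec}), and use (\ref{contract}) and $E(\eta_t\mid\mF_{t-1})=0$. On $\Omega_{t-1}$,
\[
 E(|Z_t|^2\mid\mF_{t-1})\le\{(1-a\gamma_t)^2+o(\gamma_t)\}|Z_{t-1}|^2+O(\gamma_t)
 \le(1-a\gamma_t)|Z_{t-1}|^2+C\gamma_t .
\]
The numbers $m_t=E[|Z_t|^2;\Omega_t]$ are finite. Since $\Omega_t\subset\Omega_{t-1}$, they satisfy
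$m_t\le(1-a\gamma_t)m_{t-1}+C\gamma_t\le\max(m_{t-1},C/a)$. Thus
\begin{equation}\label{moment}
 E[|Z_t|;\Omega_t]\le\sqrt{m_t}=O(1).
\end{equation}

\paragraph{Step 3: the chain decouples from the iterate.}
For bounded measurable $f$, let
\[
 \varphi_t(w,f)=E[e^{iw^TZ_t}f(X_t);\Omega_t],\qquad \varphi_t(w)=\varphi_t(w,1).
\]
Replacing $\Omega_t$ by $\Omega_{t-1}$ in $\varphi_t(w,f)$ costs $O(p_{t-1}-p_t)=o(1)$. Replacing
$Z_t$ by $Z_{t-1}$ then costs $O(\sqrt{\gamma_t})$, by (\ref{rec}) and (\ref{moment}). Conditioning
on $\mF_{t-1}$ now turns $f(X_t)$ into $P_{\theta_{t-1}}f(X_{t-1})$, which is
$P_{\theta_*}f(X_{t-1})+O(\rho_{t-1})$ on $\Omega_{t-1}$. Therefore
\[
 \varphi_t(w,f)=\varphi_{t-1}(w,P_{\theta_*}f)+o(1).
\]
Applying this $k$ times gives $\limsup_t\sup_w|\varphi_t(w,f)|\le\|P_{\theta_*}^kf\|$ for every
fixed $k$. If $\pi_{\theta_*}(f)=0$, then $\varphi_t(w,f)=o(1)$ by Lemma~\ref{poisson}(i). Take for
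$f$ the entries of $G_{\theta_*}-\Gamma$. Since $\|G_{\theta_t}-G_{\theta_*}\|=O(\rho_t)$ on
$\Omega_t$, we obtain
\begin{equation}\label{decouple}
 E[e^{iw^TZ_t}\eta_{t+1}\eta_{t+1}^T;\Omega_t]
 =E[e^{iw^TZ_t}G_{\theta_t}(X_t);\Omega_t]=\varphi_t(w)\,\Gamma+o(1).
\end{equation}

\paragraph{Step 4: one step of the characteristic function.}
Let $v=(I+\gamma_tA^T)w$. By (\ref{contract}),
\begin{equation}\label{drop}
 a\gamma_t|w|\le|w|-|v|,
\end{equation}
and in particular $|v|\le r$. By (\ref{rec}) and Taylor's formula, on $\Omega_{t-1}$,
\[
 e^{iw^TZ_t}=e^{iv^TZ_{t-1}}\Big\{1+i\sqrt{\gamma_t}\,w^T\eta_t
   -\frac{\gamma_t}{2}(w^T\eta_t)^2\Big\}+o(\gamma_t)\,|w|\,(1+|Z_{t-1}|).
\]
Integrate over $\Omega_{t-1}$. The term linear in $\eta_t$ vanishes. Apply (\ref{decouple}), at
time $t-1$ and at the point $v$, to the quadratic term, and (\ref{moment}) to the remainder. This
gives
\[
 \varphi_t(w)=\Big(1-\frac{\gamma_t}{2}w^T\Gamma w\Big)\varphi_{t-1}(v)
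   +o(\gamma_t)|w|+O(p_{t-1}-p_t).
\]
By (\ref{lyap}), $v^T\Sigma v=w^T\Sigma w-\gamma_tw^T\Gamma w+O(\gamma_t^2)|w|^2$, and so
\[
 e^{w^T\Sigma w/2}\Big(1-\frac{\gamma_t}{2}w^T\Gamma w\Big)=e^{v^T\Sigma v/2}+o(\gamma_t)|w| .
\]
Put $\chi_t(w)=e^{w^T\Sigma w/2}\varphi_t(w)$. The last two displays and (\ref{drop}) show that,
for some numbers $\alpha_t\to0$,
\begin{equation}\label{onestep}
 |\chi_t(w)-\chi_{t-1}(v)|\le\alpha_t\,(|w|-|v|)+C\,(p_{t-1}-p_t).
\end{equation}

\paragraph{Step 5: telescoping.}
Let $N$ be large and $n>N$. Set $w_n=w$ and $w_{t-1}=(I+\gamma_tA^T)w_t$ for $t=n,\ldots,N+1$.
Summing (\ref{onestep}) along this sequence gives
\[
 |\chi_n(w)-\chi_N(w_N)|\le r\sup_{t>N}\alpha_t+C\,(p_N-p_\infty).
\]
Let $n\to\infty$ with $N$ fixed. Then $|w_N|\le r\prod_{t=N+1}^n(1-a\gamma_t)\to0$ by
(\ref{gain}), so $\chi_N(w_N)\to\chi_N(0)=p_N$ by continuity. Letting $N\to\infty$ next, we find
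that $\chi_n(w)\to p_\infty$; that is, $\varphi_n(w)\to p_\infty e^{-w^T\Sigma w/2}$.

Finally, $Z_n-Y_n=O(\sqrt{\gamma_n})$, $\Omega_n\downarrow\Omega_\infty\subset\Lambda$ and
$\mP(\Lambda\setminus\Omega_\infty)\le\varepsilon$. Hence
\[
 \limsup_{n\to\infty}\Big|E[e^{iw^TY_n};\Lambda]-\mP(\Lambda)\,e^{-w^T\Sigma w/2}\Big|
 \le2\varepsilon .
\]
Since $\varepsilon$ and $r$ are arbitrary, L\'evy's continuity theorem gives (\ref{Sigma}). \eop

\subsection{Proof of Theorem \ref{eff}}

The kernel $\bP_\theta$ leaves $\pi_\theta^{\otimes\kappa}$ invariant, so the two algorithms have
the same $h$ and the same $A$. The population algorithm also satisfies $(C_2)$. Part (i) holds with
$\delta^\kappa$ and $\nu^{\otimes\kappa}$, part (ii) is preserved by averaging, and part (iii)
holds with $\kappa c$, as one sees by changing one factor of the product at a time.

The function $\bu_\theta(\bx)=\kappa^{-1}\sum_ju_\theta(x^{(j)})$ solves the population Poisson
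equation. Its summands are independent under $\bP_\theta(\bx,\cdot)$, so its covariance matrix is
$\bG_\theta(\bx)=\kappa^{-2}\sum_jG_\theta(x^{(j)})$. Thus $\Gamma$ and $\Sigma$ become
$\Gamma/\kappa$ and $\Sigma/\kappa$. The two limits now follow from Theorem~\ref{clt}, applied to
the population at time $t$ and to the single chain at time $\kappa t$. Regular variation gives
$\gamma_{\kappa t}/\gamma_t\to\kappa^{-\beta}$, with equality for $\gamma_t=t_0/t^\beta$, which
proves the last two assertions. \eop

{\centering \section*{References}}

\begin{description}

\item[] Benveniste, A., M\'etivier, M. and Priouret, P. (1990). {\it Adaptive Algorithms and
Stochastic Approximations}. Springer.

\item[] Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). {\it Regular Variation}. Cambridge
University Press.

\item[] Borkar, V., Chen, S., Devraj, A., Kontoyiannis, I. and Meyn, S. (2021). The ODE method for
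asymptotic statistics in stochastic approximation and reinforcement learning. arXiv:2110.14427.

\item[] Fabian, V. (1968). On asymptotic normality in stochastic approximation. {\it Annals of
Mathematical Statistics}, {\bf 39}, 1327--1332.

\item[] Fort, G. (2015). Central limit theorems for stochastic approximation with controlled Markov
chain dynamics. {\it ESAIM: Probability and Statistics}, {\bf 19}, 60--80.

\item[] Kong, S.T. and Srikant, R. (2026). Finite-sample Wasserstein error bounds and concentration
inequalities for nonlinear stochastic approximation. arXiv:2602.02445.

\item[] M\'etivier, M. and Priouret, P. (1987). Th\'eor\`emes de convergence presque s\^ure pour
une classe d'algorithmes stochastiques \`a pas d\'ecroissant. {\it Probability Theory and Related
Fields}, {\bf 74}, 403--428.

\item[] Pelletier, M. (1998). Weak convergence rates for stochastic approximation with application
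to multiple targets and simulated annealing. {\it Annals of Applied Probability}, {\bf 8}, 10--44.

\item[] Renlund, H. (2011). Limit theorems for stochastic approximation algorithms.
arXiv:1102.4741.

\item[] Robbins, H. and Monro, S. (1951). A stochastic approximation method. {\it Annals of
Mathematical Statistics}, {\bf 22}, 400--407.

\item[] Roberts, G.O. and Rosenthal, J.S. (2007). Coupling and ergodicity of adaptive Markov chain
Monte Carlo algorithms. {\it Journal of Applied Probability}, {\bf 44}, 458--475.

\item[] Schweitzer, P.J. (1968). Perturbation theory and finite Markov chains. {\it Journal of
Applied Probability}, {\bf 5}, 401--413.

\item[] Song, Q., Wu, M. and Liang, F. (2014). Weak convergence rates of population versus
single-chain stochastic approximation MCMC algorithms. {\it Advances in Applied Probability},
{\bf 46}, 1059--1083. Results are cited by their numbers in arXiv:1310.7479.

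\item[] Zhang, L.-X. (2016). Central limit theorems of a recursive stochastic algorithm with
applications to adaptive designs. {\it Annals of Applied Probability}, {\bf 26}, 3630--3658.

\end{description}

\end{document}
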